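# Kołodziej's uniform estimate, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniform estimate for the complex Monge–Ampère equation under Kołodziej's Orlicz condition, which is Theorem A of Guedj and Lu's *Uniform estimates: from Yau to Kołodziej*. We apply the planar Green formula to each coordinate in turn, and then sum a telescoping series. The proof uses no existence theorem, no pluripotential theory, no Skoda-type integrability theorem and no earlier uniform estimate. The argument also gives the sharp range $r>n-1$ for densities in $L(\log L)^n(\log\log L)^r$, and it extends to the nonlinear equations of Guedj and Lu's Theorem B.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Let $V_\omega=\int_X\omega^n$, and let $dV$ be a smooth volume form of mass one. We write $dd^c=\frac i\pi\partial\bar\partial$ and consider smooth solutions of
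$$
(\omega+dd^c\varphi)^n=V_\omega\,f\,dV,\qquad \omega+dd^c\varphi\ge0. \tag{MA}
$$

Let $w:[0,\infty)\to[0,\infty)$ be nondecreasing, with
$$
w(t)\ge t\,(\log t)^n\,h(\log\log t)^n\quad\text{for large }t, \tag{1}
$$
where $h$ is positive and nondecreasing. Kołodziej's condition is
$$
\int^{\infty}\frac{ds}{h(s)}<\infty. \tag{K}
$$
Every weight satisfying Condition (K) of [GL] is of this kind, after replacing $h$ by $h/2$. As in [GL], put
$$
\|f\|_w=\inf\Big\{r>0:\int_Xw(f/r)\,dV<w(1)\Big\}.
$$

**Theorem 1.** *Assume (K). If $\varphi$ is a smooth solution of (MA) and $\|f\|_w<N$, then*
$$\operatorname{Osc}_X\varphi\le C(X,\omega,dV,w,N).$$

This is Theorem A of [GL], without its hypothesis that Yau's $L^p$ estimate is already known.

### Known proofs

Yau's Moser iteration [Y] treats $f\in L^p$ with $p>n$. Błocki's argument using the Alexandrov maximum principle [B2] treats $p>2$. The proofs that go further rely on substantial theorems.

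* Theorem 1 is due to Kołodziej [K]. His proof uses Bedford–Taylor theory, a comparison of volume with capacity, and an iteration on capacities. See [ZZ] for a recent treatment.
* Wang, Wang and Zhou [WWZ] treat $L^p$, $p>1$, in domains. They use auxiliary Dirichlet problems and a Sobolev inequality proved by a gradient flow.
* Guo, Phong and Tong [GPT] use Yau's existence theorem, Skoda–Tian exponential integrability and De Giorgi iteration. Qiao [Q] extends this method to $L(\log L)^n(\log\log L)^r$ with $r>n$, and [DZZ] extends it to big classes.
* Guedj and Lu [GL1] use quasi-plurisubharmonic envelopes and their Bedford–Taylor measures. In [GL] they instead use Yau's estimate, two applications of Yau's existence theorem, and Skoda's theorem.

### What is new

Section 2 is a complete proof of Theorem 1 that needs none of these tools. Its only inputs are Green's formula and Minkowski's integral inequality. Only smooth functions are differentiated, and no auxiliary Monge–Ampère equation is solved.

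The main new point is a direct proof of the Brezis–Merle type inequality in Lemma 1. The inequality itself is known, with better constants [BM, ACKPZ, BB, DWWZ]. The idea of slicing comes from [ACKPZ, BB]. The inductions in [BB, WWZ] must convert a mass inequality into an energy inequality in each dimension, by a variational argument or a flow. We remove that step by lowering the power of $u$ by one whenever the dimension of the slice rises by one, in the spirit of Błocki's integration by parts [B1]. The localization at a minimum point is also due to Błocki [B2].

Section 3 contains three complements, none of which is needed for Theorem 1:

1. Condition (K) can be weakened to $\int^\infty h^{-n/(n-1)}<\infty$. This closes the gap $n-1<r\le n$ left in [Q, GL] and is, to my knowledge, new.
2. Theorem B of [GL] follows, also on Hermitian manifolds, and still without an existence theorem.
3. If one does allow the theorems of Yau and Skoda, the same series gives constants that are uniform as $\omega$ degenerates.

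## 2. Proof of Theorem 1

Let $D\subset\mathbb C$ be the unit disc. On each polydisc $D^k$, let $\sigma$ be Lebesgue measure normalized to have mass one, and let $\|\cdot\|_p$ be the norm of $L^p(\sigma)$. We write $u_-=\max(-u,0)$, and "psh" for plurisubharmonic.

### Step 1. Green's formula in each variable

**Lemma 1.** *Let $u$ be smooth and psh on $D^n$, with $\{u<0\}\Subset D^n$. For every integer $p\ge2$,*
$$
\|(u_-)^n\|_p\le n!\,p^n\int_{\{u<0\}}(dd^cu)^n .
$$

*Proof.* Put $G(\zeta)=\log(2/|\zeta|)$. For $\zeta,\xi\in D$ we have $G(\zeta-\xi)>0$, and
$$
\int_DG(\zeta-\xi)^p\,d\sigma(\xi)\le\int_0^2\Big(\log\frac2r\Big)^p\,2r\,dr=2^{2-p}\,p!\le p^p. \tag{2}
$$
If $\Theta$ is a smooth compactly supported $(k,k)$-form on $D^{k+1}$, then
$$
\int_{\{z_{k+1}=\xi\}}\Theta=-\int_{D^{k+1}}G(z_{k+1}-\xi)\,dd^c\Theta. \tag{3}
$$
This is the planar Green formula for the function $\xi\mapsto\int_{\{z_{k+1}=\xi\}}\Theta$, since derivatives in $z_1,\dots,z_k$ integrate to zero.

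Let $\chi_n:\mathbb R\to[0,1]$ be smooth, nonincreasing and zero on $[0,\infty)$. For $k=n-1,\dots,0$ put $\chi_k(t)=\int_t^\infty\chi_{k+1}$, so that $\chi_k'=-\chi_{k+1}$ and $\chi_k''\ge0$. The forms
$$\Theta_k=\chi_k(u)\,(dd^cu)^k\qquad(0\le k\le n)$$
are smooth, positive and compactly supported. For $k<n$,
$$
-dd^c\Theta_k=\Theta_{k+1}-\chi_k''(u)\,du\wedge d^cu\wedge(dd^cu)^k\le\Theta_{k+1}. \tag{4}
$$

Let $E_k(z_{k+1},\dots,z_n)\ge0$ be the integral of $\Theta_k$ over the slice $D^k\times\{(z_{k+1},\dots,z_n)\}$. Thus $E_0=\chi_0(u)$, and $E_n$ is a number. Fix $z'=(z_{k+2},\dots,z_n)$. By (3) and (4),
$$
E_k(\xi,z')\le\int_{D^{k+1}\times\{z'\}}G(z_{k+1}-\xi)\,\Theta_{k+1}.
$$
Minkowski's integral inequality and (2) give $\|E_k(\cdot,z')\|_p\le p\,E_{k+1}(z')$. Taking the $L^p$ norm in $z'$ gives $\|E_k\|_p\le p\,\|E_{k+1}\|_p$. Hence
$$
\|\chi_0(u)\|_p\le p^nE_n\le p^n\int_{\{u<0\}}(dd^cu)^n .
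$$
Let $\chi_n$ increase to the indicator function of $(-\infty,0)$. Then $\chi_0(u)$ increases to $(u_-)^n/n!$. ∎

### Step 2. A telescoping series

**Lemma 2.** *Assume (K), and let $a,K>0$. Let $u\ge0$ be smooth and psh on $D^n$, with $u(0)=0$ and $\{u<a\}\Subset D^n$. Suppose that, for some $F\ge0$,*
$$
(dd^cu)^n\le KF\,d\sigma,\qquad \int_{D^n}w(F)\,d\sigma\le K .
$$
*Then $\sigma(u<a)\ge\eta$, where $\eta>0$ depends only on $n,w,a,K$.*

*Proof.* For $j\ge1$ put
$$
t_j=\exp(2^j),\qquad m_j=\int_{\{F>t_j\}}F\,d\sigma,\qquad s_j=\max\{s\in[0,a]:\sigma(u<s)\le t_j^{-2}\}.
$$
The maximum exists because $s\mapsto\sigma(u<s)$ is left-continuous and vanishes at $0$. The $s_j$ decrease to $0$, because $\sigma(u<s)>0$ for every $s>0$. By maximality,
$$
s_j<a\ \Longrightarrow\ \sigma(u\le s_j)\ge t_j^{-2}. \tag{5}
$$
Splitting according to whether $F\le t_j$ or $F>t_j$ gives
$$
\int_{\{u<s_j\}}F\,d\sigma\le t_j^{-1}+m_j. \tag{6}
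$$

Apply Lemma 1 to $u-s_j$ with $p=2^j$. If $s_{j+1}<s_j$, then (5) shows that $(u-s_j)_-\ge s_j-s_{j+1}$ on a set of measure at least $t_{j+1}^{-2}=e^{-4p}$. Therefore
$$
e^{-4}(s_j-s_{j+1})^n\le n!\,2^{nj}K\,(t_j^{-1}+m_j).
$$
This also holds trivially if $s_{j+1}=s_j$. With $C_1=(e^4n!K)^{1/n}$, we obtain
$$
s_j-s_{j+1}\le C_1b_j,\qquad\text{where } b_j=2^jt_j^{-1/n}+2^jm_j^{1/n}. \tag{7}
$$

Put $h_j=h(j\log2)$. For $j\ge j_0(w)$, inequality (1) gives $w(F)\ge(2^jh_j)^nF$ on $\{F>t_j\}$. Hence
$$
2^jm_j^{1/n}\le K^{1/n}/h_j .
$$
The series $\sum 2^jt_j^{-1/n}$ converges, and $\sum1/h_j$ converges by (K). So there is $J=J(n,w,a,K)$ with $C_1\sum_{j\ge J}b_j<a$. Summing (7) over $j\ge J$ gives $s_J<a$. By (5), $\sigma(u<a)\ge t_J^{-2}$. ∎

### Step 3. Localization at the minimum

Normalize $\max\varphi=0$, and let $-M=\min\varphi=\varphi(x_0)$. Since $\operatorname{tr}_\omega dd^c\varphi\ge-n$, Green's formula for the Laplacian of $\omega$, evaluated at a maximum point of $\varphi$, gives the usual bound
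$$
\int_X(-\varphi)\,dV\le C_0(X,\omega,dV). \tag{8}
$$

There is a coordinate polydisc $D^n$ centred at $x_0$ on which
$$
\omega=dd^c\rho,\qquad\rho(0)=0,\qquad\rho\ge2a|z|^2,\qquad L^{-1}d\sigma\le dV\le L\,d\sigma .
$$
To find it, take a local potential of $\omega$, subtract the pluriharmonic part of its second-order Taylor polynomial at $x_0$, and shrink and rescale the chart. If we start from a fixed finite family of charts and potentials, then by compactness the constants $a,L>0$ depend only on $(X,\omega,dV)$.

The function $u=\varphi+M+\rho$ is psh, with $u(0)=0$ and $u\ge2a|z|^2$. In particular $\{u<a\}\Subset D^n$. Lemma 2 applies with $F=f/N$ and $K=L\max(NV_\omega,w(1))$, so $\{u<a\}$ has $dV$-measure at least $\eta/L$. On this set $-\varphi>M-a$. By (8),
$$
M\le a+LC_0/\eta .
$$
This proves Theorem 1. ∎

## 3. Complements

### 3.1. The sharp exponent

For $n\ge2$, consider the following condition, which is weaker than (K):
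$$
\int^\infty h(s)^{-n/(n-1)}\,ds<\infty. \tag{K$'$}
$$

**Theorem 2.** *For $n\ge2$, Lemma 2 and Theorem 1 hold with (K′) in place of (K). In particular, a bound for $f$ in $L(\log L)^n(\log\log L)^r$ gives a bound for $\operatorname{Osc}_X\varphi$ whenever $r>n-1$.*

*Proof.* Condition (K) was used only to make $\sum_{j\ge J}2^jm_j^{1/n}$ uniformly small for large $J$. The numbers $(2^jh_j)^n$ at least double at each step. So by (1), for $t>t_{j_0}$,
$$
\sum_{j\ge j_0,\ t_j<t}(2^jh_j)^n\le2(\log t)^nh(\log\log t)^n\le \frac{2w(t)}t .
$$
Put $t=F$ and integrate against $F\,d\sigma$ over $\{F>t_{j_0}\}$. This gives $\sum_{j\ge j_0}(2^jh_j)^nm_j\le2K$. By Hölder's inequality, for $J\ge j_0$,
$$
\sum_{j\ge J}2^jm_j^{1/n}\le(2K)^{1/n}\Big(\sum_{j\ge J}h_j^{-n/(n-1)}\Big)^{(n-1)/n}.
$$
The right side tends to $0$ as $J\to\infty$, by (K′). For the last assertion, take $h(s)=s^{r/n}$. ∎

The range $r>n-1$ is sharp, by the radial examples for $r=n-1$ in [Q, §7] and [GL, Example 2.4]. Guedj and Lu ask whether there are unbounded examples with $n-1<r<n$ [GL, Question 2.5]. Theorem 2 answers the a priori form of this question in the negative.

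### 3.2. Other nonlinear equations

**Theorem 3.** *Let $(X,\omega)$ be a compact connected Hermitian manifold. Assume (K), or (K′) with $n\ge 2$. Let $f\ge0$ satisfy $\|f\|_w<N$. Let $\varphi$ be smooth, with $\operatorname{tr}_\omega(\omega+dd^c\varphi)\ge0$ on $X$ and*
$$
(\omega+dd^c\varphi)^n\le\Lambda f\,dV\quad\text{wherever }\omega+dd^c\varphi>0 .
$$
*Then $\operatorname{Osc}_X\varphi\le C(X,\omega,dV,w,N,\Lambda)$.*

This contains Theorem B of [GL]. There the eigenvalues $\lambda$ of $\omega+dd^c\varphi$ satisfy $\sum\lambda_j>0$ and $g(\lambda)=cf^{1/n}$, where $g(\lambda)\ge\delta(\prod\lambda_j)^{1/n}$ on the positive cone. So one can take $\Lambda=(c/\delta)^n\max_X(\omega^n/dV)$. As in the proof in [GL], the bound depends on $c/\delta$.

We first remove plurisubharmonicity from Lemma 1. Following [GL], we pass to an envelope. In $\mathbb C^n$, the properties we need follow from two elementary arguments that go back to Bedford and Taylor [BT].

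**Lemma 3.** *Lemma 1 holds for every smooth real function $u$ with $\{u<0\}\Subset D^n$, provided the integral is taken over $\{u<0,\ dd^cu>0\}$.*

*Proof.* Choose a closed polydisc $Q\subset D^n$ containing $\{u<0\}$, and a function $0\le\theta\in C_c^\infty(D^n)$ equal to $1$ on $Q$. On $\mathbb C^n$ put
$$q=A\operatorname{dist}(\cdot,Q)^2,\qquad U=\theta u+q .$$
Then $U=u$ on $\{u<0\}$, and $U\ge0$ elsewhere. Let $\psi$ be the largest psh function on $\mathbb C^n$ with $\psi\le U$. Since $q$ is convex, $\psi\ge q-\sup u_-$. We can therefore fix $A$ so large that $\{\psi<0\}\Subset D^n$.

The function $q-A|z|^2$ is an infimum of affine functions, so $U-C|z|^2$ is concave for some $C$. For each $y\in\mathbb C^n$, the psh function
$$\tfrac12\big(\psi(z+y)+\psi(z-y)\big)-C|y|^2$$
thus lies below $U$, and hence below $\psi$. So the distributional real Hessian of $\psi$ is bounded above. Its trace is nonnegative, so it is bounded. Thus $\psi\in C^{1,1}$, and by Rademacher's theorem $\psi$ has a second-order Taylor expansion almost everywhere.

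Apply Lemma 1 to the radial mollifications $\psi_\varepsilon\ge\psi$. Their Hessians converge boundedly almost everywhere, so
$$
\|(u_-)^n\|_p\le\|(\psi_-)^n\|_p\le n!\,p^n\int_{\{\psi<0\}}(dd^c\psi)^n. \tag{9}
$$

Let $z_0$ be a point where $\psi<0$ and where $\psi$ has a second-order Taylor polynomial $P$ with $dd^cP>0$. Only such points contribute to the last integral. Suppose that $\psi(z_0)<U(z_0)$. Fix $\varepsilon>0$ so small that
$$v=P+\varepsilon(r^2-2|z-z_0|^2)$$
is psh. For small $r>0$ we have $v<U$ on the ball $B(z_0,r)$ and $v<\psi$ near its boundary, while $v(z_0)>\psi(z_0)$. Replacing $\psi$ by $\max(\psi,v)$ on this ball contradicts the maximality of $\psi$.

Hence $U(z_0)=\psi(z_0)<0$. It follows that $u(z_0)<0$ and that $u-\psi$ has a local minimum at $z_0$. So $dd^cu\ge dd^c\psi>0$ at $z_0$, and (9) gives the lemma. ∎

*Proof of Theorem 3.* With Lemma 3 in place of Lemma 1, Lemma 2 holds without assuming that $u$ is psh. The inequality $(dd^cu)^n\le KF\,d\sigma$ is then needed only where $dd^cu>0$.

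Repeat Step 3 with $\rho=2a|z|^2$, where $a$ is so small that $dd^c\rho\le\omega$. Wherever $dd^cu>0$ we have $\omega+dd^c\varphi\ge dd^cu>0$, and hence $(dd^cu)^n\le\Lambda f\,dV$, as required.

It remains to check (8) when $\omega$ is not Kähler. The function $v=-\varphi\ge0$ satisfies the linear inequality $\operatorname{tr}_\omega dd^cv\le n$. The weak Harnack inequality [GT, Theorem 8.18] gives $\int_Bv\,dV\le C(1+\inf_Bv)$ on each ball $B$ of a fixed finite cover by small coordinate balls. Start from a ball containing a zero of $v$, and pass along chains of overlapping balls. This gives (8). ∎

### 3.3. Degenerating Kähler forms

The constant in Section 2 depends on $\omega$ through $a,L,C_0,V_\omega$. A reduction such as that of [GL] can also carry uniformity over to families in which $\omega$ degenerates. Our series gives this too, when combined with a comparison in the style of [GPT, GL].

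Here, and only here, we use Yau's theorem [Y] that (MA) has a smooth solution for every smooth positive probability density.

**Proposition 4.** *In Theorems 1 and 2, suppose that $\int_Xe^{-\alpha\psi}dV\le B$ for some $\alpha>0$ and all smooth $\psi$ with $\omega+dd^c\psi\ge0$ and $\max\psi=0$. Then $\operatorname{Osc}_X\varphi\le C(n,w,N,\alpha,B)$.*

*Proof.* Normalize $\max\varphi=0$. Suppose that $0<\beta\le1$ and $\int_{\{\varphi<s\}}f\,dV<\beta^n$. For $s'<s$, choose a smooth positive probability density $\tilde f$ with $\beta^n\tilde f>f$ on $\{\varphi\le s'\}$. Let $\psi$ solve (MA) for $\tilde f$, with $\max\psi=0$.

At a minimum point of $\varphi-\beta\psi$ we have $\omega+dd^c\varphi\ge\beta(\omega+dd^c\psi)$. So $f\ge\beta^n\tilde f$ at that point, which forces $\varphi>s'$ there. Hence $\varphi-\beta\psi\ge s'$ on $X$. Integrating and letting $s'\uparrow s$ gives
$$
\int_Xe^{\alpha(s-\varphi)/\beta}\,dV\le B. \tag{10}
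$$

Define $m_j$ and $b_j$ as in Step 2, using $F=f/N$ and the measure $dV$. Choose $s_j\downarrow\min\varphi$ with $\operatorname{Vol}(\varphi<s_j)\le t_j^{-2}\le\operatorname{Vol}(\varphi\le s_j)$, where volumes are taken with respect to $dV$. As in (6), for $j\ge J(n,w,N)$ we may take $s=s_j$ and $\beta=2^{1-j}N^{1/n}b_j\le1$ in (10). This gives
$$
s_j-s_{j+1}\le\alpha^{-1}\beta\,(2^{j+2}+\log B)\le Cb_j .
$$
The hypothesis applied to $\varphi$ gives $-s_J\le\alpha^{-1}(2^{J+1}+\log B)$. Summing over $j\ge J$ bounds $-\min\varphi$. ∎
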